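\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Ac}{\mathcal{A}^c}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Clos}{\operatorname{Clos}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
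\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short min-max construction of CMC hypersurfaces]{A short min-max construction of constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou and Zhu that a closed Riemannian manifold of dimension between three and seven contains a closed, almost embedded hypersurface of any prescribed constant mean curvature $c$, which for $c\neq0$ realizes the min-max value with multiplicity one. The case $c=0$ is included. The proof uses no tightening map, almost minimizing varifolds or replacements. It rests on an elementary dichotomy for the sets of finite perimeter whose energy is below the min-max value.
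\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The boundary of a smooth region $\Om$ in a closed Riemannian manifold $M^{n+1}$ has constant mean curvature (CMC) equal to $c$ exactly when $\Om$ is critical for the energy
\begin{equation}\label{E:Ac}
\Ac(\Om)=\Area(\partial\Om)-c\vol(\Om).
\end{equation}
The minimizers of this energy have empty boundary, so one looks for a mountain pass between $\emptyset$ and $M$. Zhou and Zhu \cite{ZZ} carried this out and obtained the following result, of which we give a new and shorter proof.

\begin{theorem}\label{T:A}
Let $(M^{n+1},g)$ be a smooth closed Riemannian manifold with $2\le n\le 6$, and let $c\in\R$. Then $M$ contains a nonempty, smooth, closed, almost embedded hypersurface whose mean curvature is identically $c$. For $c=0$ it can be taken to be embedded.
\end{theorem}

An immersed hypersurface is called \emph{almost embedded} if, near each point of its image, it is a finite union of embedded sheets, each lying weakly on one side of each of the others.

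The case $c=0$ is due to Almgren \cite{Alm}, Pitts \cite{P} and Schoen--Simon \cite{SS}. The earlier proofs of Theorem \ref{T:A} that we know of follow one of two routes. The first is that of Almgren and Pitts. One tightens a sequence of sweepouts, finds an almost minimizing varifold by a combinatorial argument, constructs replacements for it in annuli, and proves that the replacements glue to each other and to the original varifold. This is the route of \cite{ZZ}. Its versions in \cite{CD,DT} for $c=0$, and its later extensions in \cite{Dey,DD,DDL,CDLZZ}, all retain almost minimizing varifolds and replacements. The second route goes through the Allen--Cahn equation; see Guaraco \cite{G} for $c=0$ and Bellettini--Wickramasekera \cite{BW} in general. There the mountain pass is classical, but the singular limit requires the regularity theory for stable varifolds begun in \cite{W}.

The proof below takes neither route. Apart from textbook material, it quotes only the regularity of almost minimizers of perimeter, Allard's theory, and the flatness of stable minimal hypersurfaces and cones in low dimensions (Theorems \ref{T:reg}--\ref{T:flat}). All three are also used in \cite{ZZ}.

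\subsection{Min-max procedure}

Assume that $M$ is connected and $c\ge0$. Let $\C(M)$ be the space of sets of finite perimeter, with the metric $d(E,F)=\vol(E\triangle F)$. A \emph{sweepout} is a continuous path $\{\Om_t\}_{t\in[0,1]}$ in $\C(M)$ from $\emptyset$ to $M$, and the \emph{min-max value} is
\[ L=\inf_{\{\Om_t\}}\ \sup_{t\in[0,1]}\Ac(\Om_t). \]
We prove the following more precise statement.

\begin{theorem}\label{T:B}
Let $2\le n\le6$ and $c>0$. There is $\Om\in\C(M)$ with $\Ac(\Om)=L>0$ whose boundary is a smooth, closed, almost embedded hypersurface of mean curvature $c$ with respect to the outer normal. The density of this hypersurface is $1$, except on an $\mH^n$-null touching set where it is $2$. For every $\ep>0$, the set $\Om$ belongs to a sweepout along which $\Ac\le L+\ep$.
\end{theorem}

In \cite[Theorem 3.8]{ZZ} the result is phrased in terms of discrete homotopy sequences. That form is deduced in Appendix \ref{A:discrete}.

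Instead of improving sweepouts, we study the sets with $\Ac<L$. They fall into two classes: the \emph{near side} $\cU$, which can be reached from $\emptyset$ by a path whose supremum of energy is less than $L$, and the \emph{far side} $\cW$, which cannot. We ask whether a modification inside an arbitrarily small ball can take a set from one side to the other.
\begin{itemize}[leftmargin=0.8cm]
\item If it cannot, then cutting and pasting shows that $L-\Ac(E)$ is at most a constant times the distance from $E$ to the opposite side. A connectedness argument then gives a set between the two sides which is critical and is an almost minimizer of perimeter. Its boundary is smooth and embedded.
\item If it can, we minimize $\max\{\Ac(E),\Ac(F)\}$ over pairs $(E,F)\in\cU\times\cW$ which agree outside the ball. Their common boundary outside the ball is locally minimizing, hence smooth and stable. We then shrink the ball to a point.
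\end{itemize}
In both cases regularity comes from a minimizing property of a set that we have in hand, and nothing has to be glued.

Several ingredients have predecessors. The interpolation lemmas of Section \ref{SS:interp} are in the spirit of \cite[3.8]{P} and \cite[Proposition 5.3]{Z}. The alternative between small balls and the complement of one small ball echoes the combinatorial argument of Almgren and Pitts; see \cite{P,CD}. Chodosh--Liokumovich--Spolaor \cite{CLS}, building on \cite{CL}, used $L^1$ compactness to work exactly at the min-max level, and showed that a non-minimizing point forces stability elsewhere; they take regularity from the Almgren--Pitts theory. Locating a mountain pass through the components of a sublevel set is an idea from numerical analysis \cite{BT}, and Lewis--Pang \cite{LP} do so by minimizing over pairs of points in two components. Finally, Section \ref{SS:compact} contains no new idea. Its curvature estimate, removal of a point singularity and multiplicity argument follow \cite{P,ZZ}, and are proved here so that no lemma of \cite{ZZ} is assumed. What we believe to be new is the dichotomy of Proposition \ref{P:dichotomy} and its use in Sections \ref{S:separated} and \ref{S:concentrated}.

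\subsection{Outline of the paper}

Section \ref{S:notation} fixes notation. Section \ref{S:prelim} states the quoted theorems and treats limits of boundaries that are stable away from a point. In Section \ref{S:minmax} we prove the dichotomy and reduce Theorems \ref{T:A} and \ref{T:B} to its two cases, which are settled in Sections \ref{S:separated} and \ref{S:concentrated}. The appendix is not needed for these two theorems.

\section{Notation}\label{S:notation}

Throughout, $2\le n\le6$, $M$ is connected and $c\ge0$. This is no restriction in Theorem \ref{T:A}, since we may pass to a component and reverse the normal. We write $B_r(p)$ for the open geodesic ball. We fix $r_0>0$, less than the injectivity radius, such that for every $p\in M$ the function $\rho=\dist(p,\cdot)$ satisfies
\begin{equation}\label{E:r0}
\dv_S(\rho\nabla\rho)\ge1+c\rho\quad\text{on $B_{r_0}(p)$, for every $n$-plane $S$.}
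\end{equation}
This is possible because the left side is $n+O(\rho^2)$. When $p$ is given and $2s<r_0$, we let $\eta_s\in C_c^\infty(B_{2s}(p))$ be a cutoff with $0\le\eta_s\le1$, $\eta_s=1$ on $B_s(p)$ and $|\nabla\eta_s|\le2/s$.

Sets in $\C(M)$ are identified modulo null sets. For $E\in\C(M)$ we denote by $\partial^*E$ the reduced boundary, by $\nu$ its outer unit normal, and by $|\partial E|$ the associated varifold. We put
\[ P(E;U)=\mH^n(\partial^*E\cap U),\qquad \Ac(E;U)=P(E;U)-c\vol(E\cap U), \]
and omit $U$ when $U=M$. We use the following standard facts; see \cite[Chapters 12, 16, 17, 20]{Mag}.
\begin{enumerate}[label=\alph*), leftmargin=1cm]
\item $\Ac$ is lower semicontinuous, and the sets $\{\Ac\le a\}$ are compact in $\C(M)$.
\item $P(E\setminus F)\le P(E)+P(F)$. For open $U$, $P(E;U)$ depends only on $E\cap U$.
\item (Federer) $E$ has density $1/2$ at each point of $\partial^*E$, and density $0$ or $1$ at $\mH^n$-almost every other point.
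\item (Reshetnyak) If $E_k\to E$ and $P(E_k)\to P(E)$, then $\int_{\partial^*E_k}f(x,\nu)\,d\mH^n\to\int_{\partial^*E}f(x,\nu)\,d\mH^n$ for every continuous $f$.
\item If $\Phi_t$ is the flow of a smooth vector field $X$, then $(t,E)\mapsto\Phi_t(E)$ is continuous, and
\begin{gather}
\Ac(\Phi_t(E))=\Ac(E)+t\,\de\Ac|_E(X)+O(t^2),\label{E:taylor}\\
\de\Ac|_E(X)=\int_{\partial^*E}\big(\dv_{\partial^*E}X-c\,X\cdot\nu\big)\,d\mH^n.\label{E:first}
\end{gather}
The error term is uniform over sets of bounded perimeter.
\end{enumerate}

A varifold $V$, with weight measure $\|V\|$, has \emph{$c$-bounded first variation} in an open set $U$ if $|\de V(X)|\le c\int|X|\,d\|V\|$ for all $X$ compactly supported in $U$. A \emph{stable $c$-hypersurface} in $U$ is a smooth, two-sided hypersurface $\Si$, properly embedded in $U$, which has mean curvature $c$ and satisfies
\begin{equation}\label{E:stable}
\int_\Si\big(|A^\Si|^2+\Ric(\nu,\nu)\big)\varphi^2\le\int_\Si|\nabla^\Si\varphi|^2\quad\text{for all }\varphi\in C_c^\infty(U).
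\end{equation}
Here $A^\Si$ is the second fundamental form. For a smooth boundary of mean curvature $c$, \eqref{E:stable} says that the second variation of $\Ac$ is nonnegative \cite[Proposition 2.5]{BCE}.

\section{Preliminaries}\label{S:prelim}

This section contains everything we need from regularity theory. It does not involve min-max.

\subsection{Three classical theorems}

\begin{theorem}[Regularity of almost minimizers; {\cite{T}, \cite[Part III]{Mag}, \cite[\S3]{Mo}}]\label{T:reg}
Let $E\in\C(M)$, let $U$ be open, and let $\La\ge0$. Suppose that $P(E)\le P(F)+\La\,d(E,F)$ whenever $E\triangle F\Subset U$. Then in $U$ the set $E$ is an open set bounded by a properly embedded $C^{1,\alpha}$ hypersurface.
\end{theorem}

If in addition $\de\Ac|_E$ vanishes in $U$, then by elliptic regularity this hypersurface is smooth and has mean curvature $c$.

\begin{theorem}[Allard; {\cite{All}, \cite[\S\S17, 19, 24, 42]{Si}}]\label{T:allard}
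Let $V$ be an integral $n$-varifold with $c$-bounded first variation in $B_R(p)$, where $R\le r_0$.
\begin{itemize}
\item[(i)] $e^{Cs}s^{-n}\|V\|(B_s(p))$ is nondecreasing for $0<s<R$, where $C=C(M,c)$. For this, the first variation bound is needed only for radial fields $\gamma(\rho)\rho\nabla\rho$.
\item[(ii)] If $p\in\spt\|V\|$ and $s_j\to0$, then a subsequence of the dilations of $V$ by $s_j^{-1}$ about $p$ converges to a nonzero stationary cone, whose density at the vertex is the density of $V$ at $p$.
\item[(iii)] If this density is $1$, then $\spt\|V\|$ is a $C^{1,\alpha}$ hypersurface near $p$.
\end{itemize}
\end{theorem}

\begin{theorem}[Flatness]\label{T:flat}
Let $2\le n\le6$.
\begin{itemize}
\item[(i)] \textup{(\cite{SSY,SS}; see also \cite[Theorem 1]{B})} A properly embedded stable minimal hypersurface $\Si\subset\R^{n+1}$ with $\sup_{R>0}R^{-n}\Area(\Si\cap B_R)<\infty$ is a union of hyperplanes.
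\item[(ii)] \textup{(\cite{Sim})} An $n$-dimensional minimal cone in $\R^{n+1}$ which is smooth, embedded and stable away from its vertex is a hyperplane.
\end{itemize}
\end{theorem}

\subsection{Compactness of stable CMC hypersurfaces}\label{SS:compact}

\begin{definition}
A varifold $V$ is \emph{$c$-sheeted} in $U$ if each point of $\spt\|V\|\cap U$ lies in a coordinate cylinder in which $V$ is the sum of the graphs of finitely many smooth functions $u_1\le\dots\le u_m$ on an $n$-disc, each graph having constant mean curvature $c$ or $-c$ with respect to the upward normal. We call these graphs the \emph{sheets}.
\end{definition}

By the strong maximum principle, two sheets with the same mean curvature are equal or disjoint. In particular a $0$-sheeted varifold is an embedded minimal hypersurface with a constant integer multiplicity on each component.

Suppose that $\Si_k$ are stable $c_k$-hypersurfaces with locally bounded area and curvature, that $c_k\to c_\infty$, and that the ambient metrics converge smoothly. Since $\Si_k$ is embedded, it is locally a union of boundedly many disjoint graphs $u_{k,1}<\dots<u_{k,m}$. By elliptic estimates, these converge smoothly along a subsequence, and the limit is $c_\infty$-sheeted. If $c_\infty=0$, the limit is embedded and inherits \eqref{E:stable}.

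\begin{lemma}[Curvature estimate]\label{L:curv}
For each $a>0$ there is $C=C(M,c,a)$ with the following property. If $R\le r_0$ and $\Si\ni x$ is a stable $c$-hypersurface in $B_R(x)$ of area at most $aR^n$, then $|A^\Si|(x)\le C/R$.
\end{lemma}

\begin{proof}
Otherwise there are $\Si_k,x_k,R_k$ with $R_k|A^{\Si_k}|(x_k)\to\infty$. Put $t_k(y)=R_k/2-\dist(y,x_k)$, let $y_k\in\Si_k$ maximize $t_k|A^{\Si_k}|$, and let $\lambda_k=|A^{\Si_k}|(y_k)$. Then $\lambda_kt_k(y_k)\to\infty$, and $|A^{\Si_k}|\le2\lambda_k$ within distance $t_k(y_k)/2$ of $y_k$. By Theorem \ref{T:allard}(i), $\Area(\Si_k\cap B_s(y_k))\le C'as^n$ for $s\le R_k/2$. Dilate by $\lambda_k$ about $y_k$. A subsequence converges smoothly to a properly embedded stable minimal hypersurface in $\R^{n+1}$ with Euclidean area growth and $|A|(0)=1$. This contradicts Theorem \ref{T:flat}(i).
\end{proof}

The next definition records the conclusion we are aiming for.

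\begin{definition}\label{D:regular}
Let $V$ be a varifold and $\Om\in\C(M)$. For $c=0$, the pair $(V,\Om)$ is \emph{regular} if $V$ is a smooth, closed, embedded minimal hypersurface with integer multiplicities. For $c>0$, it is \emph{regular} if $V=|\partial\Om|$ and $V$ is a smooth, closed, almost embedded hypersurface, of mean curvature $c$ with respect to the outer normal of $\Om$, whose density is $1$ except on an $\mH^n$-null set where it is $2$.
\end{definition}

\begin{proposition}[Boundaries stable away from a point]\label{P:limit}
Let $p\in M$, $r_k\to0$ and $\Om_k\in\C(M)$. Suppose that in $M\setminus\Clos(B_{r_k}(p))$ the boundary of $\Om_k$, with its outer normal, is a stable $c$-hypersurface $\Si_k$. If $\Om_k\to\Om$, $|\partial\Om_k|\to V$ and $\|V\|(\{p\})=0$, then $(V,\Om)$ is regular.
\end{proposition}

\begin{proof}
By Lemma \ref{L:curv}, $V$ is $c$-sheeted in $M\setminus\{p\}$. In Steps 1--3 we show that it is $c$-sheeted in all of $M$, and for this we may assume $p\in\spt\|V\|$. Write $B_s=B_s(p)$.

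\medskip\noindent\textbf{Step 1:} \emph{$V$ has $c$-bounded first variation in $M$.}
This holds away from $p$, so every smooth field $X$ satisfies
\[ |\de V(X)|-c\int|X|\,d\|V\|\le|\de V(\eta_sX)|\le\Big(n\sup_M|\nabla X|+\frac2s\sup_{B_{2s}}|X|\Big)\|V\|(B_{2s}). \]
If $X(p)=0$, the right side tends to $0$ with $s$, because $\|V\|(\{p\})=0$. This covers the radial fields, so Theorem \ref{T:allard}(i) gives
\begin{equation}\label{E:growth}
\|V\|(B_s)\le Cs^n.
\end{equation}
As $n\ge2$, the right side now tends to $0$ for every $X$.

\medskip\noindent\textbf{Step 2:} \emph{The tangent cones of $V$ at $p$ are hyperplanes with multiplicity.}
By \eqref{E:growth} and Lemma \ref{L:curv}, for each small $s$ and all $k\ge k(s)$,
\begin{equation}\label{E:curv}
|A^{\Si_k}|\le C/s\quad\text{in }B_{2s}\setminus B_{s/2},
\end{equation}
where $C$ does not depend on $s$. Suppose that the dilations of $V$ by $s_j^{-1}$ converge to a cone. If $k_j\to\infty$ fast enough, then the dilations of $\Si_{k_j}$ by $s_j^{-1}$ converge to the same cone away from the vertex, with locally bounded curvature. The cone is therefore smooth, embedded and stable away from its vertex. By Theorem \ref{T:flat}(ii) it is a hyperplane with an integer multiplicity $m$. This $m$ is the density of $V$ at $p$, so it does not depend on $\{s_j\}$.

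\medskip\noindent\textbf{Step 3:} \emph{The sheets extend across $p$.}
By \eqref{E:curv}, a sheet through a point at distance $s$ from $p$ continues, inside $\spt\|V\|$, as a graph of curvature at most $C/s$ over a disc of radius $s/C$. By monotonicity, the supports in Step 2 converge locally in Hausdorff distance. Hence, for each small $s$, the sheets in $B_{2s}\setminus B_{s/2}$ are $C^1$-close after dilation to a hyperplane $S_s$, with an error that tends to $0$ with $s$. The number of sheets over a point of the corresponding annulus in $S_s$ is locally constant, and so it equals $m$. Since the sheets are locally ordered, the $i$-th lowest is a smooth graph over the whole annulus.

The hyperplanes $S_s$ and $S_{s/2}$ are close, so along $s=2^{-j}$ we can choose their upward directions consistently. The $i$-th graphs then fit together to a connected embedded hypersurface $D_i$ in a punctured ball about $p$, and $V=\sum_{i=1}^m|D_i|$ there. Each $D_i$ has density $1$ at $p$, and has $c$-bounded first variation across $p$ by the argument of Step 1. By Theorem \ref{T:allard}(iii), $D_i\cup\{p\}$ is a $C^{1,\alpha}$ hypersurface near $p$. By Step 2 these hypersurfaces share their tangent plane at $p$, so they are the graphs of functions $u_1\le\dots\le u_m$ over it. Each $u_i$ is $C^{1,\alpha}$ and solves the equation $H=c$ or the equation $H=-c$ off one point. It is therefore a weak solution on the whole disc, and hence smooth.

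Thus $V$ is $c$-sheeted in $M$. This proves the proposition when $c=0$.

\medskip\noindent\textbf{Step 4:} \emph{Multiplicity one when $c>0$.}
Near a point other than $p$, the set $\Om_k$ consists of every second one of the regions cut out by the graphs $u_{k,1}<\dots<u_{k,m}$. So consecutive limit sheets $u_i\le u_{i+1}$ have opposite mean curvatures. At almost every point of $\{u_i=u_{i+1}\}$ the first and second derivatives of the two functions agree, and so do their mean curvatures. Since $c\ne-c$, this set is null. Thus $u_1<\dots<u_m$ almost everywhere. As $\Om$ consists of every second one of the limit regions, $V=|\partial\Om|$, and the mean curvature with respect to the outer normal is $c$.

In particular no two sheets coincide, near $p$ or elsewhere. By the maximum principle, at most two sheets pass through any point, and if there are two, they have mean curvature $c$ with respect to opposite normals. Consider the pairs $(x,\nu)$ such that some sheet through $x$ has mean curvature $c$ with respect to its unit normal $\nu$. They form a closed $n$-manifold, whose projection to $M$ is an almost embedding that induces $V$.
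\end{proof}

\section{The $c$-min-max construction}\label{S:minmax}

In this section we define the two sides of the mountain pass and prove the dichotomy. Only the facts listed in Section \ref{S:notation} and the isoperimetric inequality are used.

\subsection{Interpolation}\label{SS:interp}

The \emph{height} of a continuous path in $\C(M)$ is the supremum of $\Ac$ along it. Two sets are \emph{$r$-neighbors} if they agree outside some ball of radius $r$.

\begin{lemma}\label{L:ball}
There is $C_0=C_0(M,c)$ such that, for $r\le r_0$, any two $r$-neighbors $E,F$ are joined by a path of height at most $\max\{\Ac(E),\Ac(F)\}+C_0r^n$.
\end{lemma}

\begin{proof}
Suppose that $E$ and $F$ agree outside $B_r(p)$. For $0\le t\le r$,
\[ \Ac(E\setminus B_t(p))\le\Ac(E)+P(B_t(p))+c\vol(B_t(p))\le\Ac(E)+C_0r^n. \]
The same holds for $F$, and the two paths end at the same set.
\end{proof}

In the next lemma it matters that the error is added to only one of the two energies.

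\begin{lemma}\label{L:chain}
For each $r\le r_0$ there is $\La(r)>0$ with the following property. Any $E,F\in\C(M)$ are joined by a finite list $E=G_0,G_1,\dots,G_N=F$ in which consecutive sets are $r$-neighbors and
\[ \Ac(G_j)\le\max\big\{\Ac(E),\ \Ac(F)+\La(r)\,d(E,F)\big\}\quad\text{for all }j. \]
\end{lemma}

\begin{proof}
Cover $M$ by balls $B_{r/2}(x_i)$, $1\le i\le N$, where $N$ depends only on $M$ and $r$. Represent $E$ and $F$ by their points of density one, and put $D=E\triangle F$. By the coarea formula we can choose $s_i\in(r/2,r)$ so that the boundary of $B^i=B_{s_i}(x_i)$ carries no perimeter of $E$ or $F$, and $\mH^n(D\cap\partial B^i)\le2\vol(D)/r$. Let $Z=\bigcup_i\partial B^i$. The open sets $Q_i=B^i\setminus\bigcup_{l<i}\Clos(B^l)$ are disjoint and cover $M\setminus Z$. Hence the numbers
\[ a_i=\Ac(F;Q_i)-\Ac(E;Q_i) \]
add up to $\Ac(F)-\Ac(E)$. Renumber the $Q_i$ so that $a_1\le\dots\le a_N$. Then
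\[ a_1+\dots+a_j\le\frac jN\big(\Ac(F)-\Ac(E)\big). \]

Let $G_j$ be equal to $F$ in $Q_1\cup\dots\cup Q_j$ and to $E$ elsewhere. Then $G_{j-1}$ and $G_j$ are $r$-neighbors. At $\mH^n$-almost every point of $Z\setminus D$, the sets $E$ and $F$ both have density $0$ or both have density $1$. Since $E\cap F\subset G_j\subset E\cup F$, such a point is not in $\partial^*G_j$. So
\[ P(G_j;Z)\le\mH^n(Z\cap D)\le e:=\frac{2N}r\,d(E,F). \]
For $j\ge1$ we conclude that
\[ \Ac(G_j)\le\Ac(E)+a_1+\dots+a_j+e\le\Big(1-\frac jN\Big)\Ac(E)+\frac jN\big(\Ac(F)+Ne\big). \]
The lemma follows with $\La(r)=2N^2/r$.
\end{proof}

\begin{corollary}\label{C:local}
For each $\ep>0$ there is $\de>0$ such that any $E,F\in\C(M)$ with $d(E,F)<\de$ are joined by a path of height at most $\max\{\Ac(E),\Ac(F)\}+\ep$.
\end{corollary}

\begin{proof}
Choose $r$ with $C_0r^n\le\ep/2$, put $\de=\ep/(2\La(r))$, and apply the two lemmas.
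\end{proof}

\subsection{The two sides of the pass}

For $E\in\C(M)$, let $\h(E)$ be the infimum of the heights of paths from $\emptyset$ to $E$. Thus $\h\ge\Ac$ and $L=\h(M)$.

\begin{lemma}\label{L:width}
We have $0<L<\infty$, and the sets $\{\h\le a\}$ are compact.
\end{lemma}

\begin{proof}
Lemmas \ref{L:ball} and \ref{L:chain} show that $L<\infty$. The isoperimetric inequality gives $\gamma>0$ with $P(E)\ge\gamma\vol(E)^{n/(n+1)}$ whenever $\vol(E)\le\vol(M)/2$. A sweepout takes every volume $v\in[0,\vol(M)]$, so $L\ge\gamma v^{n/(n+1)}-cv>0$ for small $v>0$.

If $E_k\to E$ and $\h(E_k)\le a$, then $\Ac(E)\le a$ by lower semicontinuity, and so $\h(E)\le a$ by Corollary \ref{C:local}. Hence $\{\h\le a\}$ is a closed subset of the compact set $\{\Ac\le a\}$.
\end{proof}

\begin{definition}
The \emph{near side} and the \emph{far side} are
\[ \cU=\{E\in\C(M):\h(E)<L\},\qquad\cW=\{E\in\C(M):\Ac(E)<L\le\h(E)\}. \]
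\end{definition}

The two sides partition $\{\Ac<L\}$. Since $L>0$, we have $\emptyset\in\cU$ and $M\in\cW$.

\begin{lemma}\label{L:sides}
\begin{itemize}
\item[(i)] A path of height less than $L$ stays on one side.
\item[(ii)] For each $\ell<L$ there is $\de>0$ such that two sets in $\{\Ac\le\ell\}$ at distance less than $\de$ lie on the same side. In particular $\cU\cap\{\Ac\le\ell\}$ and $\cW\cap\{\Ac\le\ell\}$ are compact.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by concatenating paths. Part (ii) follows from (i) and Corollary \ref{C:local} with $\ep<L-\ell$.
\end{proof}

\begin{proposition}[Dichotomy]\label{P:dichotomy}
At least one of the following holds.
\begin{itemize}
\item[(A)] \textup{(Separated case)} There is $\La>0$ such that
\[ L-\min\{\Ac(E),\Ac(F)\}\le\La\,d(E,F)\quad\text{for all }E\in\cU,\ F\in\cW. \]
\item[(B)] \textup{(Concentrated case)} There is $p\in M$ such that, for every $r>0$, some $E\in\cU$ and some $F\in\cW$ agree outside $B_r(p)$.
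\end{itemize}
\end{proposition}

\begin{proof}
Suppose that (B) fails. By the compactness of $M$ there is $r\le r_0$ such that no two sets on opposite sides are $r$-neighbors. Let $E$ and $F$ lie on opposite sides, in either order. If $\Ac(F)+\La(r)d(E,F)<L$, then the list in Lemma \ref{L:chain} lies in $\cU\cup\cW$, and so two consecutive members lie on opposite sides. This is impossible, so (A) holds with $\La=\La(r)$.
\end{proof}

We can now state the form in which the main theorem will be proved.

\begin{theorem}\label{T:main}
There is a regular pair $(V,\Om)$ with $\h(\Om)\le L$ and $\|V\|(M)-c\vol(\Om)=L$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{P:dichotomy} with Theorems \ref{T:separated} and \ref{T:concentrated} below.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:A} and \ref{T:B}]
Since $L>0$, the varifold $V$ in Theorem \ref{T:main} is nonzero. This gives Theorem \ref{T:A}. If $c>0$, then $V=|\partial\Om|$ and so $\Ac(\Om)=L$. Given $\ep>0$, follow a path of height at most $L+\ep$ from $\emptyset$ to $\Om$, return along it, and continue with a sweepout of height at most $L+\ep$. This is the sweepout required in Theorem \ref{T:B}.
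\end{proof}

\section{The separated case}\label{S:separated}

In this section we thicken the two sides to disjoint open sets, and find the solution between them.

\begin{theorem}\label{T:separated}
In case \textup{(A)} there is $\Om\in\C(M)$ with $\Ac(\Om)=\h(\Om)=L$ whose boundary is a smooth, closed, embedded hypersurface of mean curvature $c$. In particular Theorem \ref{T:main} holds with $V=|\partial\Om|$.
\end{theorem}

\begin{proof}
Define
\[ \cU^+=\{G\in\C(M):\Ac(E)+2\La\,d(E,G)<L\text{ for some }E\in\cU\}, \]
and define $\cW^+$ in the same way from $\cW$. These are open sets containing $\cU$ and $\cW$ respectively. They are disjoint. Indeed, a common element would give $E\in\cU$ and $F\in\cW$ with
\[ 2\La\,d(E,F)<\big(L-\Ac(E)\big)+\big(L-\Ac(F)\big), \]
contrary to (A).

\medskip\noindent\textbf{Step 1:} \emph{Choice of $\Om$.}
Consider the compact sets
\[ \cK=\{\h\le L\},\qquad\cK_0=\Clos(\cK\cap\cU^+)\subset\cK. \]
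Then $\cU\subset\cK_0$ and $\cK_0\cap\cW^+=\emptyset$. In particular $\emptyset\in\cK_0$ and $M\in\cK\setminus\cK_0$.

We claim that $\cK\setminus\cK_0$ is not closed. Otherwise $\cK_0$ and $\cK\setminus\cK_0$ have disjoint open neighborhoods in $\C(M)$. The compact sets $\{\h\le L+\ep\}$ decrease to $\cK$ as $\ep\to0$, so one of them lies in the union of these neighborhoods. But it contains a path from $\emptyset$ to $M$, which is a contradiction. We may therefore choose
\begin{equation}\label{E:choice}
\Om\in\cK_0\cap\Clos(\cK\setminus\cK_0).
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{$\Om$ is an almost minimizer of energy $L$.}
The open set $\cU^+$ misses $\cK\setminus\cK_0$, and $\cW^+$ misses $\cK_0$. So $\Om\notin\cU^+\cup\cW^+$. This means that
\[ L\le\Ac(E)+2\La\,d(E,\Om) \]
for every $E$ with $\Ac(E)<L$, and the inequality is trivial for all other $E\in\C(M)$. Taking $E=\Om$ gives $L\le\Ac(\Om)\le\h(\Om)\le L$. Consequently
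\begin{equation}\label{E:almostmin}
P(\Om)\le P(E)+(2\La+c)\,d(E,\Om)\quad\text{for all }E\in\C(M).
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{$\Om$ is critical.}
Suppose that $\de\Ac|_\Om(X)=-3$ for some smooth field $X$, with flow $\Phi_t$. If $E_k\in\cK$ and $E_k\to\Om$, then $\Ac(E_k)\le L=\Ac(\Om)$, so lower semicontinuity forces $P(E_k)\to P(\Om)$. By Reshetnyak's theorem, $\de\Ac|_{E_k}(X)\to-3$. Hence $\de\Ac|_E(X)\le-2$ for all $E$ in some neighborhood $\cN$ of $\Om$ in $\cK$. By \eqref{E:taylor} there is $\tau>0$ with
\[ \Ac(\Phi_t(E))\le L-t\quad\text{for all }E\in\cN,\ 0\le t\le\tau. \]
By Lemma \ref{L:sides}(ii) with $\ell=L-\tau$, we can shrink $\cN$ so that all the sets $\Phi_\tau(E)$, $E\in\cN$, lie on one side. By Lemma \ref{L:sides}(i), the sets $\Phi_t(E)$ with $0<t\le\tau$ lie on that same side. Letting $t\to0$, we find that $\cN\subset\Clos(\cU)$ or $\cN\subset\Clos(\cW)$.

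In the first case $\cN\subset\cK_0$, so $\Om\notin\Clos(\cK\setminus\cK_0)$. In the second case $\cN$ misses $\cU^+$, so $\Om\notin\cK_0$. Both contradict \eqref{E:choice}. Thus $\de\Ac|_\Om=0$, and the theorem follows from \eqref{E:almostmin} and Theorem \ref{T:reg}.
\end{proof}

\section{The concentrated case}\label{S:concentrated}

In this section we solve a minimization problem for pairs of sets, and apply Proposition \ref{P:limit} to its solutions.

\begin{theorem}\label{T:concentrated}
In case \textup{(B)} there is a regular pair $(V,\Om)$ with $\h(\Om)\le L$ and $\|V\|(M)-c\vol(\Om)=L$.
\end{theorem}

\begin{proof}
Let $p$ be as in (B), and write $B_s=B_s(p)$. In Steps 1--3 we fix $r<r_0/2$.

\medskip\noindent\textbf{Step 1:} \emph{A minimizing pair.}
Put
\[ \ell_r=\inf\big\{\max\{\Ac(E),\Ac(F)\}:\ E\in\cU,\ F\in\cW,\ E=F\text{ outside }B_r\big\}. \]
By (B), $\ell_r<L$. By the compactness in Lemma \ref{L:sides}(ii) and lower semicontinuity, the infimum is attained by a pair $(E,F)$. Every path from $E$ to $F$ has height at least $L$, so Lemma \ref{L:ball} gives
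\begin{equation}\label{E:level}
L-C_0r^n\le\ell_r<L.
\end{equation}
Let $\de$ be given by Lemma \ref{L:sides}(ii) for $\ell=\ell_r$. If $E'$ and $F'$ agree outside $B_r$, with $d(E,E')<\de$ and $d(F,F')<\de$, then
\begin{equation}\label{E:pair}
\max\{\Ac(E'),\Ac(F')\}\ge\ell_r.
\end{equation}
Otherwise $E'\in\cU$ and $F'\in\cW$ by the choice of $\de$, contrary to the definition of $\ell_r$. Let $\Om_r$ be one of $E,F$ with $\Ac(\Om_r)=\ell_r$.

\medskip\noindent\textbf{Step 2:} \emph{The boundary of $\Om_r$ is a stable $c$-hypersurface in $U=M\setminus\Clos(B_r)$.}
Suppose that $E'\triangle E\Subset U$ and $d(E,E')<\de$. Let $F'$ be equal to $E'$ in $U$ and to $F$ elsewhere. Then $d(F,F')=d(E,E')$ and
\[ \Ac(F')-\Ac(F)=\Ac(E';U)-\Ac(E;U)=\Ac(E')-\Ac(E). \]
By \eqref{E:pair} this common difference is nonnegative. So $E$ minimizes $\Ac$ in every ball in $U$ of volume less than $\de$. Also $\Ac(\Phi_t(E))\ge\Ac(E)$ for small $|t|$, whenever $\Phi_t$ is a flow with compact support in $U$. The first property gives regularity, by Theorem \ref{T:reg}. The second gives mean curvature $c$ and \eqref{E:stable}. Finally, $\Om_r=E$ in $U$.

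\medskip\noindent\textbf{Step 3:} \emph{Area does not concentrate at $p$.}
We claim that for $r<s<r_0/2$,
\begin{equation}\label{E:noconc}
P(\Om_r;B_s)\le4P(\Om_r;B_{2s}\setminus B_s)+c\vol(B_r).
\end{equation}
Let $\Phi_t$ be the flow of $X=-\eta_s\,\rho\nabla\rho$. For $t\ge0$ it maps $B_r$ into itself, so $\Phi_t(E)$ and $\Phi_t(F)$ agree outside $B_r$. By \eqref{E:pair}, for small $t>0$ they cannot both have energy less than $\ell_r$. Hence some $G\in\{E,F\}$ satisfies both $\Ac(G)=\ell_r$ and $\de\Ac|_G(X)\ge0$. By \eqref{E:first} and \eqref{E:r0},
\[ 0\le\int_{\partial^*G}\big(-\eta_s+\rho|\nabla\eta_s|\big)\,d\mH^n\le-P(G;B_s)+4P(G;B_{2s}\setminus B_s). \]
The sets $G$ and $\Om_r$ agree outside $B_r$ and have the same energy. So their perimeters agree in $B_{2s}\setminus B_s$, and differ by at most $c\vol(B_r)$ in $B_s$. This proves \eqref{E:noconc}.

\medskip\noindent\textbf{Step 4:} \emph{Shrinking the ball.}
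The perimeters of the $\Om_r$ are at most $L+c\vol(M)$. Choose $r_k\to0$ such that $\Om_{r_k}\to\Om$ in $\C(M)$ and $|\partial\Om_{r_k}|\to V$ as varifolds. By \eqref{E:level}, $\|V\|(M)-c\vol(\Om)=L$. Each $\Om_{r_k}$ is within distance $\vol(B_{r_k})$ of $\cU$, so $\h(\Om)\le L$ by Lemma \ref{L:width}. By \eqref{E:noconc},
\[ \|V\|(\{p\})\le\|V\|(B_s)\le4\|V\|\big(\Clos(B_{2s})\setminus B_s\big), \]
and the right side tends to $0$ with $s$, since $\|V\|$ is a finite measure. By Step 2 and Proposition \ref{P:limit}, the pair $(V,\Om)$ is regular.
\end{proof}

\begin{remark}
Case (B) cannot occur if $\Ric>-(c^2/n)g$. Indeed, the sheets of $V\ne0$ inherit \eqref{E:stable} for $\varphi$ vanishing near $p$, and \eqref{E:growth} allows logarithmic cutoffs $\varphi\to1$ with $\int|\nabla\varphi|^2\,d\|V\|\to0$. This is incompatible with $|A|^2\ge c^2/n$. Under this curvature bound the solution is therefore embedded. For $\Ric>0$, the existence of an embedded solution is due to Bellettini--Workman \cite{BWo}.
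\end{remark}

\appendix

\section{Discrete sweepouts}\label{A:discrete}

Here we translate Theorem \ref{T:B} into the language of \cite[\S3]{ZZ}, which we first recall. Write $\M(E,F)=|D(\chi_E-\chi_F)|(M)$ for the mass of $\partial E-\partial F$. A \emph{discrete sweepout} is a list of $3^k+1$ sets in $\C(M)$ whose first and last entries lie in $\{\emptyset,M\}$. The \emph{fineness} of a list or an array is the largest value of $\M$ on adjacent entries. Two discrete sweepouts are \emph{$\de$-homotopic} if, after refining both to a common triadic grid by repeating the nearest entry, they are the first and last rows of a square array of fineness at most $\de$ whose rows are discrete sweepouts.

A \emph{homotopy sequence} is a sequence $S=\{\phi_i\}$ of discrete sweepouts with uniformly bounded perimeters, such that $\phi_i$ is $o(1)$-homotopic to $\phi_{i+1}$ as $i\to\infty$. Its class $\Pi$ consists of the homotopy sequences $\{\phi'_i\}$ with $\phi'_i$ $o(1)$-homotopic to $\phi_i$. One sets
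\[ \bL^c(S)=\limsup_{i\to\infty}\max_{E\in\phi_i}\Ac(E),\qquad\bL^c(\Pi)=\inf_{S'\in\Pi}\bL^c(S'). \]
The \emph{critical set} $C(S)$ consists of the varifold limits of $|\partial E_j|$, where $E_j\in\phi_{i_j}$, $i_j\to\infty$ and $\Ac(E_j)\to\bL^c(S)$. The next proposition gives \cite[Theorem 3.8]{ZZ}.

\begin{proposition}
Let $\Om$ be as in Theorem \ref{T:B}. There is a homotopy sequence $S$, with class $\Pi$, such that $\bL^c(S)=\bL^c(\Pi)=L>0$ and $|\partial\Om|\in C(S)$.
\end{proposition}

\begin{proof}
Using a triangulation, divide $M$ into finitely many bi-Lipschitz images of a cube. Cut each cube into $q^{n+1}$ equal cells, and list the cells cube by cube, in lexicographic order within each cube. Let $U_j$ be the union of the first $j$ cells. Its boundary lies in the images of boundedly many coordinate hyperplanes, so $\mH^n(\partial U_j\cap B_r(x))\le Cr^n$, with $C$ independent of $q,j,x,r$. Put $[E,F]_j=(F\cap U_j)\cup(E\setminus U_j)$. The product rule for $BV$ functions gives the following.
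\begin{itemize}
\item[(1)] For fixed $E,F$, we have $\max_j\M([E,F]_{j-1},[E,F]_j)\to0$ as $q\to\infty$, because perimeter measures have no atoms.
\item[(2)] If $E,E'$ are $r$-neighbors and so are $F,F'$, then
\[ \M([E,F]_j,[E',F']_j)\le\M(E,E')+\M(F,F')+Cr^n. \]
\item[(3)] If $B$ is a ball of radius $r\le r_0$, then $\Ac([E,E\setminus B]_j)\le\Ac(E)+Cr^n$.
\end{itemize}

\medskip\noindent\textbf{Step 1:} \emph{Construction of $S$.}
Let $r_i\searrow0$, and take a sweepout through $\Om$ of height at most $L+r_i$. Sample it finely and apply Lemma \ref{L:chain} to consecutive samples. We get a list from $\emptyset$ to $M$, containing $\Om$, with energies at most $L+2r_i$ and with consecutive entries $r_i$-neighbors. Between consecutive entries $E,F$, which agree outside a ball $B$ of radius $r_i$, insert the sets $[E,E\setminus B]_j$, followed by the sets $[F,F\setminus B]_j$ in reverse order. Take $q$ large, and repeat the last entry to reach a triadic length.

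By (1) and (3) the result is a discrete sweepout $\phi_i$ containing $\Om$, with fineness at most $r_i$ and energies at most $L+o(1)$. Its consecutive entries are still $r_i$-neighbors.

Now choose $q$ so that the quantity in (1) is at most $r_i$ for all $E\in\phi_i$ and $F\in\phi_{i+1}$. Refine $\phi_i$ and $\phi_{i+1}$ to lists $(E_a)$ and $(F_a)$ of a common length exceeding the number of cells. By (2), the array $[E_a,F_a]_j$, with its last row repeated as needed, is an $o(1)$-homotopy. So $S=\{\phi_i\}$ is a homotopy sequence with $\bL^c(S)=L$ and $|\partial\Om|\in C(S)$.

\medskip\noindent\textbf{Step 2:} \emph{$\bL^c(\Pi)\ge L$.}
Put $v(E)=\vol(E)/\vol(M)$. If $\M(E,F)\le\de$, then by the Poincar\'e inequality $\chi_F-\chi_E$ is $O(\de)$-close in $L^1$ to a constant integer. Hence, for a discrete sweepout $(E_a)$ of small fineness $\de$, the numbers $v(E_a)$ form a discrete loop in $\R/\mathbb{Z}$ with steps at most $\sigma=C\de$. The degree of this loop is unchanged by homotopies of small fineness. For large $i$ it equals $1$ for $\phi_i$, since there $v$ goes from $0$ to $1$ in small steps.

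Let $\{\phi'_i\}\in\Pi$, and write $\phi'_i=(E_a)$, with fineness at most $\de=o(1)$. For large $i$ its degree is $1$, so $v(E_a)$ lifts to real numbers $v_a$ going from $0$ to $1$ in steps at most $\sigma$. Let $b$ be the first index with $v_b\ge1-2\sigma$, and let $a$ be the last earlier index with $v_a\le2\sigma$. From $a$ to $b$ the lift stays in $(0,1)$, so it equals $v$, and the integers above vanish. Thus consecutive entries of the list $\emptyset,E_a,\dots,E_b,M$ are at $d$-distance $O(\de)$. Corollary \ref{C:local} gives
\[ L\le\max\Big\{0,\max_{E\in\phi'_i}\Ac(E)\Big\}+o(1). \]
Since $L>0$, we obtain $\bL^c(\{\phi'_i\})\ge L$.
\end{proof}

\end{document}
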